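\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\let\L\relax
\newcommand{\L}{\mathrm{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\co}{\colon}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overset}
\newcommand{\defeq}{\overset{\mathrm{def}}{=}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bfseries A direct proof of the structure theorem for 2-positive contractive projections on noncommutative $\L^p$-spaces}
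\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arhancet and Raynaud showed that a 2-positive contractive projection on a noncommutative $\L^p$-space, $1 \leq p<\infty$, acts on its support as a conditional expectation, so that its range is again a noncommutative $\L^p$-space. We give a short proof of their theorem in full generality. The conditional expectation is defined on the whole algebra by one formula, as a family of bounded sesquilinear forms on $\L^2$. No lifting theorem, no reduction to $\sigma$-finite algebras and no gluing of local expectations is needed.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 Mathematics subject classification:} 46L51, 46L07.\\
\textit{Key words and phrases:} contractive projections, Haagerup $\L^p$-spaces, conditional expectations, standard form.}}

\tableofcontents

\section{Introduction}

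Contractive projections on classical $\L^p$-spaces are well understood. By the work of Douglas \cite{Dou65}, Ando \cite{And66} and Bernau and Lacey \cite{BeL74}, their ranges are isometric to $\L^p$-spaces, and for $p \neq 2$ the projections act on their supports as weighted conditional expectations. Schatten spaces have more contractively complemented subspaces. Arazy and Friedman classified them in \cite{ArF78} and \cite{ArF92}, and Le Merdy, Ricard and Roydor \cite{LRR09} identified those which are completely contractively complemented.

For an arbitrary von Neumann algebra $\M$, Arhancet and Raynaud \cite{ArR19} recovered the classical picture under the assumption that the projection $P \co \L^p(\M) \to \L^p(\M)$ is 2-positive. Here $P$ is called $n$-positive if it preserves positivity when applied entrywise to $n \times n$ matrices. Writing $s(h)$ for the support of a positive element $h$, they define the support of $P$ by
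\begin{equation}
\label{def-sP}
s(P) \defeq \bigvee \big\{ s(h) : h \in \Ran P,\ h \geq 0 \big\}.
\end{equation}
The purpose of this paper is to give a simpler proof of their result \cite[Theorem 1.1]{ArR19}.

\begin{thm}[Arhancet--Raynaud]
\label{main}
Let $\M$ be a von Neumann algebra, let $1 \leq p<\infty$ and let $P$ be a 2-positive contractive projection on $\L^p(\M)$. Put $e \defeq s(P)$.
\begin{enumerate}
\item There are a normal faithful conditional expectation $\E$ from $e\M e$ onto a von Neumann subalgebra $\N$ and a normal semifinite faithful weight $\psi=\psi \circ \E$ on $e\M e$ with the following properties.
\begin{enumerate}
\item We have $\Ran P=e(\Ran P)e=P(e\L^p(\M)e)$.
\item On $e\L^p(\M)e=\L^p(e\M e)$, the map $P$ is the $\L^p$-extension $\E_p$ defined by $\E$ and $\psi$.
\item If $a,b \in \N$ and $y \in e\L^p(\M)e$, then $P(ayb)=aP(y)b$. So $\Ran P$ is an $\N$-bimodule.
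\item There is an $\N$-bimodule map from $\L^p(\N)$ onto $\Ran P$ which is a complete isometry and a complete order isomorphism.
\end{enumerate}
\item A projection is the left (or right) support of an element of $\Ran P$ if and only if it is a $\sigma$-finite projection of $\N$.
\item If $p>1$, then $P(x)=P(exe)$ for any $x \in \L^p(\M)$, and $P$ is completely positive.
\end{enumerate}
\end{thm}

The case $p=2$ is related to earlier work of Miura \cite{Miu96} on completely positive projections on standard forms. Projections which are merely positive are studied in \cite{Arh19}. A converse to Theorem \ref{main} is obtained in \cite{Arh26a}, and we refer to \cite{Bof26} and \cite{Arh26b} for contractively decomposable and 2-contractive projections.

The only previous proof that we know is that of \cite{ArR19}. It first establishes a lifting theorem for positive maps, extending \cite[Theorem 3.1]{JRX05}, by factorizing measurable operators in the crossed product. The lifting yields one conditional expectation on each corner $s(h)\M s(h)$, where $h \in \Ran P$ is positive, and this settles the $\sigma$-finite case. For the general case, the lattice of the projections $s(h)$ is analysed, the algebra $\N$ is assembled from the local subalgebras, and the local expectations are shown to be compatible and are glued in the weak* topology. Our proof dispenses with these stages.

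\paragraph{Approach of the paper}
We may assume that $s(P)=1$. Take a maximal family $(h_i)_{i \in I}$ of non-zero positive elements of $\Ran P$ with orthogonal supports, and consider the formal sum $D=\sum_i h_i^{(p-1)/2}$. We only multiply $D$ by elements living on finitely many of the supports, so no question of convergence arises. For $a \in \M$, we define $\E(a)$ as an operator on the Hilbert space $\L^2(\M)$ by
\begin{equation}
\label{intro-formula}
\big\langle \E(a)Dv,Dw \big\rangle
=\tr\big(a\,DP(vw^*)D\big),
\end{equation}
where $v$ and $w$ run through a dense subspace of $\L^{2p}(\M)$. If $0 \leq a \leq 1$, the right-hand side is a positive form dominated by the inner product. It is unchanged when $v$ and $w$ are multiplied on the right by the same unitary. So $\E(a)$ exists and belongs to $\M$. Normality, faithfulness, 2-positivity and the relation $\E^2=\E$ are read off from \eqref{intro-formula}. The Schwarz inequality then shows that $\E$ is a conditional expectation, and \eqref{intro-formula} becomes the equality $P=\E_p$. The cardinality of $I$ plays no role, because a bounded form need only be given on a dense subspace.

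Several ingredients are borrowed. The idea of moving a projection from $\L^p$ to $\L^1$ by a change of density goes back to Ando \cite{And66}. The identity $P^*(h^{p-1})=h^{p-1}$ is a classical duality argument (see \cite{And66} and \cite{Cal75}), which is also used in \cite[Section 7]{ArR19}. Orthogonal families $(h_i)$ appear in \cite[Section 8]{ArR19}, where they are obtained from the local theory; here they come first. When $I$ is a singleton, \eqref{intro-formula} says that $\E$ is a lifting of $P^*$ in the sense of \cite{JRX05}. Representing a dominated form by an element of a commutant is the usual Radon--Nikodym argument, which also underlies \cite{AcC82}. Finally, Proposition \ref{prop-expectation} is a standard argument going back to Choi \cite{Cho74}; see also \cite[Theorem 2.2.2]{Sto13}.

\paragraph{Structure of the paper}
Sections \ref{sec-Lp} and \ref{sec-cond} recall standard material, including the definition of the map $\E_p$ which occurs in the statement. The proof itself occupies Sections \ref{sec-supports} to \ref{sec-proof}, which replace Sections 4 to 9 of \cite{ArR19}. We obtain the family $(h_i)$ in Section \ref{sec-supports}, construct $\E$ in Section \ref{sec-construction} and conclude in Section \ref{sec-proof}.

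\section{Background on Haagerup's $\L^p$-spaces}
\label{sec-Lp}

Our reference is \cite[Chapter II]{Ter81}. Given a normal semifinite faithful weight $\varphi$ on $\M$, the crossed product $\tilde\M=\M \rtimes_{\sigma^\varphi} \R$ carries a canonical trace $\tau$ and a dual action $\hat\sigma$. For $1 \leq p \leq \infty$, the space $\L^p(\M)$ consists of the $\tau$-measurable operators $x$ such that $\hat\sigma_t(x)=\mathrm{e}^{-t/p}x$ for all $t \in \R$. We have $\L^\infty(\M)=\M$. Each $\rho \in \M_*$ has a density $h_\rho \in \L^1(\M)$ with $\rho=\tr(h_\rho\,\cdot)$, and we identify $\M_*$ with $\L^1(\M)$ in this way. Two choices of $\varphi$ give canonically isomorphic scales of spaces, with the same $\M$-actions, products, adjoints, powers, order and functional $\tr$. So we are free to choose the weight.

\paragraph{Duality}
Let $p^*$ be the exponent conjugate to $p$. Products satisfy H\"older's inequality, and $\tr(xz)=\tr(zx)$ for $x \in \L^p(\M)$ and $z \in \L^{p^*}(\M)$. For $p<\infty$, this pairing identifies $\L^{p^*}(\M)$ with the dual of $\L^p(\M)$. Each space is spanned by its positive cone, and the cones of $\L^p(\M)$ and $\L^{p^*}(\M)$ are dual to each other. For $1<p<\infty$, the space $\L^p(\M)$ is strictly convex \cite[Corollary 5.2]{PiX03}.

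\paragraph{Supports}
The left and right supports $s_\ell(x)$ and $s_r(x)$ of an element $x \in \L^p(\M)$ belong to $\M$. For elements $x,y$ of any two spaces of the scale, we have
\begin{equation}
\label{supp-product}
xy=0 \iff s_r(x)s_\ell(y)=0.
\end{equation}
If $x \in \L^p(\M)_+$ and $z \in \L^{p^*}(\M)_+$, then $\tr(zx)=\norm{z^{1/2}x^{1/2}}_2^2$. Hence
\begin{equation}
\label{supp-trace}
\tr(zx)=0 \iff s(z) \perp s(x).
\end{equation}
For $p<\infty$, the positive elements of $\L^p(\M)$ are the $h_\rho^{1/p}$ with $\rho \in \M_*^+$. Their supports are therefore exactly the $\sigma$-finite projections of $\M$. Every non-zero projection dominates a non-zero $\sigma$-finite one. We use the convention $h^0 \defeq s(h)$.

\paragraph{The standard form}
The space $\L^2(\M)$ is a Hilbert space for $\langle \xi,\eta \rangle \defeq \tr(\xi\eta^*)$, on which $\M$ acts faithfully by left multiplication. We will use the commutation theorem \cite[Chapter II, Theorem 36]{Ter81}: \emph{a bounded operator on $\L^2(\M)$ which commutes with all right multiplications by elements of $\M$ is the left multiplication by an element of $\M$.}

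\paragraph{Corners and matrices}
For a projection $e \in \M$, the corner $e\L^p(\M)e$ identifies with $\L^p(e\M e)$, together with all the previous structure. See \cite[Lemma 4.3]{GoL09}, applied to a weight whose centralizer contains $e$. Matrices of size $n$ over $\L^p(\M)$ are normed and ordered as elements of $\L^p(\Mat_n(\M))$. A map is a complete isometry if all its entrywise amplifications are isometric for these norms.

\section{The $\L^p$-extension of a conditional expectation}
\label{sec-cond}

Let $\E \co \M \to \M$ be a normal faithful conditional expectation onto a von Neumann subalgebra $\N$, with preadjoint $\E_*$. Let $\omega$ be any normal semifinite faithful weight on $\N$. Then $\psi \defeq \omega \circ \E$ is an $\E$-invariant normal semifinite faithful weight on $\M$. If the spaces are built from $\omega$ and $\psi$, there are isometric inclusions
\begin{equation}
\label{inclusions}
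\L^q(\N) \subset \L^q(\M), \quad 1 \leq q \leq \infty,
\qquad \text{with} \qquad
\L^1(\N)=\Ran \E_*,
\end{equation}
which respect products, adjoints, powers, supports, order and $\tr$. See \cite[Section 2]{JuX03} for states, and \cite[Remark 1.1]{HJX10} and \cite[Section 3]{LaX25} for weights.

We recall the reason. The group $\sigma^\psi$ commutes with $\E$ and restricts to $\sigma^\omega$ \cite[Lemme 1.4.3]{Con73}. So $\tilde\N \subset \tilde\M$, the dual actions agree, and $\E$ extends to a normal faithful conditional expectation $\tilde\E$ onto $\tilde\N$ which commutes with them. Hence dual weights satisfy $\widehat{\rho \circ \E}=\hat\rho \circ \tilde\E$. Composition with $\tilde\E$ does not change Connes cocycles \cite[Lemme 1.4.4]{Con73}. It follows that $\tau_{\tilde\M}=\tau_{\tilde\N} \circ \tilde\E$ and that $h_{\rho \circ \E}=h_\rho$ for $\rho \in \N_*$, which gives \eqref{inclusions}.

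For $1 \leq p<\infty$ and $y \in \L^p(\M)$, the element $\E_p(y)$ is by definition the unique element of $\L^p(\N)$ such that
\begin{equation}
\label{def-Ep}
\tr\big(\E_p(y)z\big)=\tr(yz), \quad z \in \L^{p^*}(\N).
\end{equation}
In particular, $\E_1=\E_*$.

\begin{lemma}
\label{lem-Ep}
The map $\E_p$ is a completely positive contractive $\N$-bimodular projection onto $\L^p(\N)$. The inclusion $\L^p(\N) \subset \L^p(\M)$ is a complete isometry and a complete order isomorphism onto its range. Moreover,
\begin{equation}
\label{module}
\E_*(dyd)=d\,\E_p(y)\,d, \quad y \in \L^p(\M),\ d \in \L^{2p^*}(\N).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{def-Ep} and duality, $\E_p$ is a positive contractive $\N$-bimodular projection onto $\L^p(\N)$. The matricial assertions follow by applying this fact and \eqref{inclusions} to $\Id_{\Mat_n} \ot \E$, whose associated inclusion and extension act entrywise. Finally, $d\,\E_p(y)\,d$ belongs to $\L^1(\N)$, and for any $a \in \N$ we have
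$$
\tr\big(d\,\E_p(y)\,da\big)
=\tr\big(\E_p(y)\,dad\big)
\ov{\eqref{def-Ep}}{=}\tr(y\,dad)
=\tr(dyd\,a).
$$
This characterizes $\E_1(dyd)$.
\end{proof}

\section{Supports of the positive elements of the range}
\label{sec-supports}

In this section and the next one, $1 \leq p<\infty$ and $P$ is a positive contractive projection on $\L^p(\M)$. Its adjoint $P^*$ is a positive contractive projection on $\L^{p^*}(\M)$. We denote by $C$ the cone of positive elements of $\Ran P$.

\begin{lemma}
\label{lem-dual}
Suppose that $p>1$ or that $s(P)=1$. Then $P^*(h^{p-1})=h^{p-1}$ for any $h \in C$.
\end{lemma}

\begin{proof}
We may assume that $\norm{h}_p=1$. Put $k \defeq h^{p-1}$. Both $k$ and $P^*(k)$ lie in the unit ball of $\L^{p^*}(\M)$, and
$$
\tr\big(P^*(k)h\big)=\tr(kh)=1.
$$
So their midpoint has norm $1$. If $p>1$, strict convexity gives $P^*(k)=k$.

If $p=1$, then $k=s(h)$. The element $1-P^*(k)$ lies between $0$ and $1$, and its support is orthogonal to $k$ by \eqref{supp-trace}. Hence $c \defeq P^*(k)-k$ is positive. Since $P^*(c)=0$, we have $\tr(cg)=0$ for any $g \in C$. By \eqref{supp-trace} again, $s(c)$ is orthogonal to $s(P)=1$, so $c=0$.
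\end{proof}

By Zorn's lemma, there is a maximal family $(h_i)_{i \in I}$ of non-zero elements of $C$ whose supports $e_i \defeq s(h_i)$ are pairwise orthogonal. The letter $J$ will always denote a finite subset of $I$. We put $h_J \defeq \sum_{i \in J} h_i \in C$ and $e_J \defeq \sum_{i \in J} e_i=s(h_J)$.

\begin{prop}
\label{prop-family}
Suppose that $s(P)=1$. Then $\sum_{i \in I} e_i=1$, and $P$ maps each corner $e_J\L^p(\M)e_J$ into itself.
\end{prop}

\begin{proof}
Let $y \in \L^p(\M)_+$ and $h \in C$. Lemma \ref{lem-dual} gives $\tr(h^{p-1}P(y))=\tr(h^{p-1}y)$. So by \eqref{supp-trace},
\begin{equation}
\label{orthogonality}
s(P(y)) \perp s(h) \iff s(y) \perp s(h).
\end{equation}
Suppose that $s(y)$ is orthogonal to every $e_i$. Then the same holds for the support of $P(y) \in C$, so $P(y)=0$ by maximality. Now \eqref{orthogonality} shows that $s(y) \perp s(h)$ for all $h \in C$, whence $y=0$. This proves that $\sum_i e_i=1$.

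If $s(y) \leq e_J$, then \eqref{orthogonality} shows that $s(P(y)) \perp e_i$ for all $i \notin J$, that is, $s(P(y)) \leq e_J$. The second assertion follows, since a corner is spanned by its positive elements.
\end{proof}

\section{Construction of the conditional expectation}
\label{sec-construction}

Throughout this section we assume that $s(P)=1$. Consider the vector spaces
$$
V \defeq \bigcup_J e_J\L^{2p}(\M)
\quad \text{and} \quad
X \defeq \bigcup_J e_J\L^p(\M)e_J.
$$
The space $X$ is spanned by the products $vw^*$ with $v,w \in V$, and $P(X) \subset X$ by Proposition \ref{prop-family}. The positive element $D_J \defeq h_J^{(p-1)/2}$ of $\L^{2p^*}(\M)$ has support $e_J$, and $D_Ke_J=e_JD_K=D_J$ whenever $J \subset K$. So for $v \in V$ and $y \in X$, the elements
$$
Dv \defeq D_Jv \in \L^2(\M)
\quad \text{and} \quad
DyD \defeq D_JyD_J \in \L^1(\M)
$$
do not depend on $J$, provided that $v=e_Jv$ and $y=e_Jye_J$. The linear maps $v \mapsto Dv$ and $y \mapsto DyD$ are injective by \eqref{supp-product}, and $(Dv)(Dw)^*=D(vw^*)D$.

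\begin{lemma}
\label{lem-dense}
The subspaces $DV$, $DXD$ and $X$ are dense in $\L^2(\M)$, $\L^1(\M)$ and $\L^p(\M)$ respectively.
\end{lemma}

\begin{proof}
If $\xi \in \L^2(\M)$ is orthogonal to $DV$, then $\tr(\xi^*D_Jv)=0$ for all $J$ and all $v \in \L^{2p}(\M)$. So $\xi^*D_J=0$, and $s_\ell(\xi) \perp e_J$ by \eqref{supp-product}. Since $\sum_i e_i=1$, we get $\xi=0$. The density of $DXD$ follows, because every element of $\L^1(\M)$ is a product $\xi\eta^*$ with $\xi,\eta \in \L^2(\M)$. Finally, if $z \in \L^{p^*}(\M)$ annihilates $X$, then $e_ize_j=0$ for all $i,j \in I$, so $z=0$ by \eqref{supp-product}.
\end{proof}

\begin{prop}
\label{prop-construction}
There is a normal faithful unital positive projection $\E \co \M \to \M$ such that
\begin{equation}
\label{intertwine}
\E_*(DyD)=DP(y)D, \quad y \in X.
\end{equation}
If $P$ is $n$-positive, then so is $\E$.
\end{prop}

\begin{proof}
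Fix $a \in \M$ with $0 \leq a \leq 1$, and define a sesquilinear form on $DV$ by
$$
B_a(Dv,Dw) \defeq \tr\big(a\,DP(vw^*)D\big), \quad v,w \in V.
$$
If $v \in e_J\L^{2p}(\M)$, the element $DP(vv^*)D$ is positive. Applying Lemma \ref{lem-dual} to $h_J$, we obtain
\begin{equation}
\label{domination}
0 \leq B_a(Dv,Dv)
\leq \tr\big(h_J^{p-1}P(vv^*)\big)
=\tr\big(h_J^{p-1}vv^*\big)
=\norm{Dv}_2^2.
\end{equation}
Since $DV$ is dense, $B_a$ is the form of a unique positive contraction on $\L^2(\M)$. For any unitary $u \in \M$ we have $(vu)(wu)^*=vw^*$, so this contraction commutes with the right multiplication by $u$. By the commutation theorem, it is the left multiplication by an element $\E(a)$ of $\M$ with $0 \leq \E(a) \leq 1$. Taking linear combinations of products $vw^*$, we see that
\begin{equation}
\label{def-E}
\tr\big(\E(a)\,DyD\big)=\tr\big(a\,DP(y)D\big), \quad y \in X.
\end{equation}
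By linearity, \eqref{def-E} has a solution $\E(a) \in \M$ for every $a \in \M$, and this solution is unique since $DXD$ is dense. So $\E$ is linear and positive, hence bounded. It is unital because the second inequality in \eqref{domination} is an equality for $a=1$.

By \eqref{def-E}, the adjoint of $\E$ maps the dense subspace $DXD$ of $\M_*$ into $\M_*$. Hence $\E$ is normal and \eqref{intertwine} holds. From $P^2=P$ we deduce that $\E_*^2=\E_*$ on $DXD$, so $\E$ is a projection. With $y=h_J$, equality \eqref{intertwine} reads
\begin{equation}
\label{invariant}
\E_*(h_J^p)=h_J^p.
\end{equation}
Thus, if $a \geq 0$ and $\E(a)=0$, then $\tr(ah_J^p)=0$ for all $J$, and $a=0$ by \eqref{supp-trace}. So $\E$ is faithful.

Finally, suppose that $P$ is $n$-positive. Let $[a_{kl}] \in \Mat_n(\M)_+$ and $v_1,\ldots,v_n \in V$. The matrix $[v_lv_k^*]_{l,k}$ is positive, hence so is $[DP(v_lv_k^*)D]_{l,k}$. Therefore
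$$
\sum_{k,l=1}^n \big\langle \E(a_{kl})Dv_l,Dv_k \big\rangle
\ov{\eqref{def-E}}{=}\sum_{k,l=1}^n \tr\big(a_{kl}\,DP(v_lv_k^*)D\big) \geq 0.
$$
Since $DV$ is dense, the matrix $[\E(a_{kl})]$ is positive.
\end{proof}

\begin{prop}
\label{prop-expectation}
If $P$ is 2-positive, then $\N \defeq \Ran \E$ is a von Neumann subalgebra of $\M$ and $\E$ is a conditional expectation onto $\N$.
\end{prop}

\begin{proof}
The subspace $\N$ is selfadjoint, weak* closed and contains $1$. For $a,b \in \M$, put $\Gamma(a,b) \defeq \E(a^*b)-\E(a)^*\E(b)$. The Schwarz inequality for unital 2-positive maps \cite[Corollary 2.8]{Cho74} states that $\Gamma(a,a) \geq 0$.

Let $a \in \N$. Then $\Gamma(a,a)=\E(a^*a)-a^*a$ is annihilated by $\E$, so it vanishes by faithfulness. Applying the Cauchy--Schwarz inequality to the forms $\rho \circ \Gamma$, where $\rho$ is a state, we get $\Gamma(a,b)=0$ for all $b \in \M$. In other words, $\E(a^*b)=a^*\E(b)$. Hence $\N$ is an algebra and $\E$ is left $\N$-modular. Right modularity follows by taking adjoints.
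\end{proof}

\section{Proof of the main theorem}
\label{sec-proof}

Let $P$ and $e=s(P)$ be as in Theorem \ref{main}. The case $P=0$ is trivial, so we exclude it.

\paragraph{Part 1}
Since $P$ is positive, $\Ran P$ is spanned by $C$. So every element of $\Ran P$ lies in $e\L^p(\M)e$, and it is also fixed by $P$. This proves (a). The restriction of $P$ to $e\L^p(\M)e=\L^p(e\M e)$ is a 2-positive contractive projection with the same range. For the rest of part 1 and for part 2, we may therefore replace $\M$ by $e\M e$ and assume that $s(P)=1$.

Let $\E$ and $\N$ be given by Propositions \ref{prop-construction} and \ref{prop-expectation}. Choose a normal semifinite faithful weight $\omega$ on $\N$ and build the spaces $\L^q(\M)$ from $\psi \defeq \omega \circ \E$, as in Section \ref{sec-cond}. By \eqref{invariant} and \eqref{inclusions}, the element $h_J^p$ belongs to $\L^1(\N)$. Taking its support and a power, we get $e_J \in \N$ and $D_J \in \L^{2p^*}(\N)$.

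Let $y \in e_J\L^p(\M)e_J$. By bimodularity, $\E_p(y)$ lies in the same corner, and
$$
D\,\E_p(y)\,D
\ov{\eqref{module}}{=}\E_*(DyD)
\ov{\eqref{intertwine}}{=}DP(y)D.
$$
By injectivity, $\E_p(y)=P(y)$. Since $X$ is dense, we conclude that $P=\E_p$, which is (b). In particular, $\Ran P=\L^p(\N)$. Assertions (c) and (d) are now contained in Lemma \ref{lem-Ep}.

\paragraph{Part 2}
For $x \in \Ran P=\L^p(\N)$, we have $s_r(x)=s(|x|)$ and $s_\ell(x)=s(|x^*|)$, where $|x|$ and $|x^*|$ belong to $\L^p(\N)_+$. The supports of the elements of $\L^p(\N)_+$ are exactly the $\sigma$-finite projections of $\N$, and they are unchanged by the inclusion \eqref{inclusions}.

\paragraph{Part 3}
We return to the original algebra $\M$ and suppose that $p>1$. Let $k$ be a positive element of $\Ran P^*$. Lemma \ref{lem-dual}, applied to the projection $P^*$ on $\L^{p^*}(\M)$, shows that $k^{p^*-1} \in C$. Hence $s(k) \leq e$. Such elements $k$ span $\Ran P^*$, so $P^*(z)=eP^*(z)e$ for any $z \in \L^{p^*}(\M)$. By transposition, $P(x)=P(exe)$ for any $x \in \L^p(\M)$. Thus $P$ is the composition of the compression $x \mapsto exe$ with $\E_p$, and both maps are completely positive. The proof of Theorem \ref{main} is complete. \qed

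\begin{remark}
The assumption of 2-positivity enters only through the Schwarz inequality in Proposition \ref{prop-expectation}. For any positive contractive projection $P$ and any von Neumann algebra $\M$, Proposition \ref{prop-construction} provides a normal faithful unital positive projection $\E$ on $s(P)\M s(P)$ satisfying \eqref{intertwine}. For $p=1$ we have $DyD=y$, and $\E$ is just the adjoint of the restriction of $P$ to its support.
\end{remark}

\end{document}
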